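\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf On the solvability of critical $(p,q)$-Laplacian problems for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

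\begin{abstract}
Candito, Marano, and Perera solved the Dirichlet problem for $-\Delta_p u - \Delta_q u = \mu |u|^{q-2} u + \lambda |u|^{p-2} u + |u|^{p^\ast-2} u$, in a certain range of exponents, when $0 < \lambda < \lambda_1$ and $\mu \le \mu_1$. We obtain a nontrivial solution below the compactness threshold for all $\lambda > 0$ and $\mu \in \R$, resonance included, throughout that range and in every bounded Lipschitz domain. When $N \ge p^2 + p$, we show that there is a nontrivial solution for all bounded domains and all such parameters if and only if $q < p(N-p)/N$. In a ball this inequality suffices in every dimension. The main tools are a critical point theorem that uses no eigenvalues and an a priori inequality for solutions of arbitrary sign and energy.
\end{abstract}

\section{Introduction and main results}

The $(p,q)$-Laplacian $\Delta_p + \Delta_q$, where $\Delta_p\, u = \divg (|\nabla u|^{p-2}\, \nabla u)$, behaves like $\Delta_p$ for large gradients and like $\Delta_q$ for small ones when $q < p$. Both regimes matter in the Brezis--Nirenberg type problem
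\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u - \Delta_q\, u & = \mu\, |u|^{q-2}\, u + \lambda\, |u|^{s-2}\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega \subset \R^N$ is a bounded domain, $1 < q < p < N$, $q < s < p^\ast = Np/(N-p)$, $\lambda > 0$, and $\mu \in \R$. Early results on critical problems for this operator are due to Li and Zhang \cite{LZ} and Yin and Yang \cite{YY}; see Marano and Mosconi \cite{MM} for a survey.

Let $\lambda_1$ and $\mu_1$ be the first Dirichlet eigenvalues of $-\Delta_p$ and $-\Delta_q$. For $s = p$, Candito, Marano, and Perera \cite[Theorem 1.2]{CMP} found a nonnegative nontrivial solution when $\lambda < \lambda_1$ and $\mu \le \mu_1$, in four ranges of exponents, all contained in
\begin{equation} \label{range-p}
q < \frac{p\, (N-p)}{N}, \qquad N^2 - p\, (p+1)\, N + p^2 > 0.
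\end{equation}
Ho, Perera, and Sim \cite[Theorem 2.1]{HPS} obtained a nontrivial solution when
\begin{equation} \label{range}
s > \max \set{\sigma,\, p^\ast - \frac{N}{N-1}}, \qquad \text{where } \sigma = \frac{Nq}{N-p},
\end{equation}
which reduces to \eqref{range-p} for $s = p$. Both results use the mountain pass theorem and require $\mu \le \mu_1$. For $\mu > \mu_1$, \cite[Theorem 1.4]{CMP} gives a solution when $\lambda$ is large and $p < q^\ast = Nq/(N-q)$, but the last inequality is incompatible with \eqref{range-p}. Our first purpose is to remove the restrictions on $\lambda$ and $\mu$ altogether.

Let $W = W^{1,p}_0(\Omega)$, with the norm $\norm{u} = \norm[p]{\nabla u}$. Denote the right-hand side of the equation in \eqref{P} by $f(u)$, and put
\[
F(t) = \int_0^t f(\tau)\, d\tau, \qquad H(\xi) = \frac{|\xi|^p}{p} + \frac{|\xi|^q}{q}, \qquad A(\xi) = \nabla H(\xi).
\]
By a solution we mean a critical point of the even $C^1$-functional
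\[
\Phi(u) = \int_\Omega \big[H(\nabla u) - F(u)\big]\, dx, \quad u \in W.
\]
For a closed subspace $X \ne \set{0}$ of $W$, let $S_X$ be the infimum of $\norm{u}^p/\norm[p^\ast]{u}^p$ over $X \setminus \set{0}$. Thus $S = S_W$ is the best Sobolev constant. Set $c^\ast = S^{N/p}/N$. We will use the following variant of \cite[Proposition 1.1]{CMP}.

\begin{proposition} \label{compact}
Let $u_j \in X$, $\Phi(u_j) \to c < S_X^{N/p}/N$, and $\Phi'(u_j) \to 0$ in $W^\ast$. Then a subsequence converges weakly to a solution $u \in X$ with $\Phi(u) \le c$. If $u = 0$, then the convergence is strong and $c = 0$.
\end{proposition}

Our main result is as follows.

\begin{theorem} \label{main}
Assume \eqref{range}, and let $\lambda > 0$ and $\mu \in \R$. Then problem \eqref{P} has a nontrivial solution with $\Phi(u) < c^\ast$ under any one of the following conditions:
\begin{enumerate}
\item $\partial \Omega$ is Lipschitz,
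\item $s \ge p^\ast - 1$,
\item $\mu$ is not a Dirichlet eigenvalue of $-\Delta_q$ in $\Omega$.
\end{enumerate}
\end{theorem}

No claim is made about the sign of this solution. For $s = p$, condition $(ii)$ reads $N \ge p^2 + p$.

Next we show that the requirement $s > \sigma$ cannot be relaxed, even if nodal solutions are admitted. For $\lambda = 0$, a nonexistence result with the same constant in the bound on $\mu$ is given in \cite[Theorem 2.6]{HPS}.

\begin{theorem} \label{non}
Let $\Omega$ be star-shaped with $C^2$-boundary, and assume that
\[
s \le \sigma, \qquad \mu < \frac{N(p-q)}{N(p-q) + pq}\, \mu_1.
\]
Then there are $\lambda_0, c_0 > 0$ such that, for $0 < \lambda < \lambda_0$,
\begin{enumerate}
\item every nontrivial solution of \eqref{P} satisfies $\Phi(u) \ge c_0\, \lambda^{-N/q}$,
\item \eqref{P} has no nontrivial solution if $\sigma \ge p^\ast - 1$ or $s \le q^\ast$.
\end{enumerate}
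\end{theorem}

On the other hand, the second lower bound on $s$ in \eqref{range} can be dropped in symmetric domains such as balls.

\begin{theorem} \label{ball}
Let $N \ge 4$ and $s > \sigma$. Assume that $\Omega$ contains the origin and is invariant under the rotations of the $(x_1,x_2)$-plane and those of the $(x_3,x_4)$-plane. Then \eqref{P} has infinitely many nodal solutions for all $\lambda > 0$ and $\mu \in \R$. One of them has energy below a constant that does not depend on $\lambda$.
\end{theorem}

For the problem studied in \cite{CMP} we obtain the following characterization.

\begin{corollary}
Let $s = p$. The following are equivalent:
\begin{enumerate}
\item[$(a)$] $q < p\, (N-p)/N$;
\item[$(b)$] when $\Omega$ is a ball, for each $\mu \in \R$ there is a constant $E$ such that \eqref{P} has a nontrivial solution with $\Phi(u) \le E$ for every $\lambda > 0$.
\end{enumerate}
If $N \ge p^2 + p$, they are also equivalent to
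\begin{enumerate}
\item[$(c)$] \eqref{P} has a nontrivial solution for every bounded domain $\Omega$, $\lambda > 0$, and $\mu \in \R$.
\end{enumerate}
\end{corollary}

Indeed, $(a)$ says that $p > \sigma$, and it forces $N \ge 5$ since $p\, (N-p)/N \le N/4$. So $(a) \Leftrightarrow (b)$ by Theorems \ref{ball} and \ref{non} $(i)$. If $N \ge p^2 + p$, then $p \ge p^\ast - 1$, and $(a) \Leftrightarrow (c)$ by Theorems \ref{main} $(ii)$ and \ref{non} $(ii)$.

We also record that the assumption $p < q^\ast$ in \cite[Theorem 1.4]{CMP} is unnecessary. This follows easily from the symmetric mountain pass construction of Ambrosetti and Rabinowitz \cite{AR}; see Perera \cite{Pe} for related multiplicity results.

\begin{theorem} \label{large}
For every $\mu \in \R$, problem \eqref{P} has a nontrivial solution for all sufficiently large $\lambda$.
\end{theorem}

\begin{remark}
Three cases remain undecided: resonance in non-Lipschitz domains when $s < p^\ast - 1$; solvability for all parameters in domains not covered by Theorem \ref{ball} when $\sigma < s \le p^\ast - N/(N-1)$; and the existence, in the setting of Theorem \ref{non}, of solutions of large energy when $q^\ast < s \le \sigma < p^\ast - 1$. None of them occurs when $s \ge p^\ast - 1$.
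\end{remark}

The linking argument of \cite{CMP} needs $\Phi \le 0$ on a cone associated with the eigenvalues of $-\Delta_q$ up to $\mu$. This can fail for small $\lambda$ because of the term $|\nabla u|^p$. We use instead the following theorem, in which $\Phi^a = \set{u : \Phi(u) \le a}$.

\begin{theorem} \label{abstract}
Let $\Phi$ be an even $C^1$-functional on a Banach space $W$ with $\Phi(0) = 0$, let $a < 0 < c^\ast$, and assume that $\Phi$ satisfies the Palais--Smale condition \PS{c} for $0 \le c < c^\ast$. Suppose that
\begin{enumerate}
\item[$(A_1)$] for some $r > 0$ and some closed subspace $Z$ of finite codimension, $\Phi(u) > a$ when $\norm{u} \le r$, and $\Phi(u) > 0$ when $u \in Z$ and $\norm{u} = r$;
\item[$(A_2)$] $\Phi^a \ne \emptyset$, and every compact subset of $\Phi^a$ is contractible in $\Phi^a$;
\item[$(A_3)$] every compact subset of $\Phi^0$ is contractible in $\set{\Phi < c^\ast}$.
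\end{enumerate}
Then $\Phi$ has a critical point $u \ne 0$ with $0 \le \Phi(u) < c^\ast$.
\end{theorem}

The main work lies in $(A_3)$. We make all the functions in a compact subset of $\Phi^0$ vanish in a small ball, and place a truncated Aubin--Talenti function there. Separating supports in this way goes back to Gazzola and Ruf \cite{GR}, and working near the boundary at resonance to Degiovanni and Lancelotti \cite{DL}. Those papers cut off regular functions. Here the compact set is arbitrary, and Proposition \ref{hole} shows that the cost in energy is nevertheless no worse than for Lipschitz functions.

\section{Preliminaries}

Functions in $W$ are extended by zero outside $\Omega$, and $c, C$ denote positive constants whose values may change. We will often use
\begin{multline} \label{AR}
\Phi(u) - \frac{1}{p}\, \Phi'(u)\, u = \int_\Omega \left[\left(\frac{1}{q} - \frac{1}{p}\right) \big(|\nabla u|^q - \mu\, |u|^q\big) + \lambda \left(\frac{1}{p} - \frac{1}{s}\right) |u|^s + \frac{|u|^{p^\ast}}{N}\right] dx\\
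\ge \frac{1}{2N} \int_\Omega |u|^{p^\ast} dx - C_0,
\end{multline}
where $C_0 > 0$ is uniform for bounded $\lambda$.

\begin{proof}[Proof of Proposition \ref{compact}]
By \eqref{AR}, $\norm[p^\ast]{u_j}^{p^\ast} \le C\, (1 + \norm{u_j})$, so the bound on $\Phi(u_j)$ shows that $(u_j)$ is bounded. Along a subsequence, $u_j \to u \in X$ weakly in $W$, strongly in $L^q$ and $L^s$, and a.e. Let $T(t) = \max \set{-1,\min \set{t,1}}$. Then $T(u_j - u) \to 0$ weakly in $W$ and strongly in $L^{p^\ast}$. Testing with this function, as in Boccardo and Murat \cite{BM}, gives
\[
\int_\Omega \big(A(\nabla u_j) - A(\nabla u)\big) \cdot \nabla T(u_j - u)\, dx \to 0.
\]
By strict monotonicity, $\nabla u_j \to \nabla u$ a.e.\ along a further subsequence, so $u$ is a solution. The middle expression in \eqref{AR} is sequentially weakly lower semicontinuous, so $\Phi(u) \le c$.

If $u = 0$, then $\norm{u_j}^p + \norm[q]{\nabla u_j}^q = \norm[p^\ast]{u_j}^{p^\ast} + o(1)$. Hence every limit point $l$ of $\norm{u_j}^p$ satisfies $l \le (l/S_X)^{p^\ast/p}$ and $l \le Nc < S_X^{N/p}$, so $l = 0$.
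\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Suppose not, and let $0 < b < c^\ast$. Then $0$ is the only critical point in $\Phi^{-1}([0,b])$ and \PS{c} holds for $c \in [0,b]$. By the second deformation lemma (see Chang \cite[Chapter I, Theorem 3.2]{Ch}), $\Phi^0$ is a retract of $\Phi^b$.

Let $D^k$ be the closed unit ball of $\R^k$. We construct odd continuous maps $h_k : D^k \to \Phi^0$ with $h_k(\partial D^k) \subset \Phi^a$, starting from $h_0(0) = 0$. The boundary of the upper half of $D^{k+1}$ consists of $D^k$ and a hemisphere. By $(A_2)$, $h_k$ extends over the hemisphere with values there in $\Phi^a$. By $(A_3)$, it then extends over the half-ball with values in $\Phi^b$ for some $b \in (0,c^\ast)$. Composing with a retraction onto $\Phi^0$ leaves the boundary values unchanged, and odd reflection gives $h_{k+1}$.

Take $k > \codim Z$. By $(A_1)$, $O = \set{x \in D^k : \norm{h_k(x)} < r}$ is a symmetric open neighborhood of $0$ in $\R^k$, and $\norm{h_k} = r$ on $\partial O$. The Borsuk--Ulam theorem gives $x \in \partial O$ with $h_k(x) \in Z$. Then $\Phi(h_k(x)) > 0$, a contradiction.
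\end{proof}

\begin{remark}
Extending an odd map over a half-ball of one more dimension is a device from the theory of perturbation from symmetry; see Bahri and Berestycki \cite{BB}.
\end{remark}

We need two more simple facts about our problem.

\begin{lemma} \label{local}
Let $Z$ be a closed subspace of $W$ on which $\mu \norm[q]{u}^q \le \frac{1}{2} \norm[q]{\nabla u}^q$. Then $\inf \set{\Phi(u) : u \in Z,\, \norm{u} = r} > 0$ for all small $r > 0$. There is such a subspace of finite codimension, independent of $\lambda$.
\end{lemma}

\begin{proof}
Since $\lambda\, |t|^s/s \le \mu_1\, |t|^q/(2q) + C\, |t|^{p^\ast}$, we have $\Phi(u) \ge \norm{u}^p/p - C \norm{u}^{p^\ast}$ on $Z$. For the last assertion, cover $\Omega$ by finitely many cubes of a fine grid, let $Z$ consist of the functions with mean zero on each cube, and apply the Poincar\'e inequality in each cube.
\end{proof}

\begin{lemma} \label{DG}
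For each $\Lambda > 0$ there is $\eps_\Lambda > 0$ with the following property. If $u \in W$, $M_0 > 0$, $\norm[p^\ast]{(|u| - M_0)^+} \le \eps_\Lambda$, and
\[
\int_{\set{|u| > M}} |\nabla u|^p\, dx \le \Lambda \int_\Omega |u|^{p^\ast - 1}\, (|u| - M)^+\, dx \quad \forall M \in [M_0,2M_0],
\]
then $|u| \le 2M_0$ a.e.
\end{lemma}

\begin{proof}
This is De Giorgi's iteration. Let $M_j = (2 - 2^{-j})\, M_0$ and $y_j = \norm[p^\ast]{(|u| - M_j)^+}^{p^\ast}$. Where $|u| > M_{j+1}$ we have $|u| \le 2^{j+2}\, (|u| - M_j)$, so $S\, y_{j+1}^{p/p^\ast} \le \Lambda\, 2^{(j+2)(p^\ast - 1)}\, y_j$. Since $p^\ast/p > 1$, $y_j \to 0$ if $y_0$ is small in terms of $N$, $p$, and $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U(x) = c_{N,p}\, (1 + |x|^{p/(p-1)})^{-(N-p)/p}$ be the Aubin--Talenti function, normalized so that $\norm[p]{\nabla U}^p = \norm[p^\ast]{U}^{p^\ast} = S^{N/p}$. We regard it also as a function of $|x|$. For $m > 0$ and $B_\rho(y) \subset \Omega$, put
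\begin{equation} \label{bubble}
\eps = m^{p/(N-p)}, \qquad e(x) = \frac{1}{m} \left[U\Big(\frac{x - y}{\eps}\Big) - U\Big(\frac{\rho}{\eps}\Big)\right]^+.
\end{equation}
Letting the support shrink with $\eps$ is the idea behind the range \eqref{range} in \cite{HPS}. We need a quantitative form of their estimate.

\begin{lemma} \label{gain}
Assume \eqref{range}. There are $c_1, C_1 > 0$ such that, for all small $m$ and $m^{1/(N-p)} \le \rho \le m^{1/(N-1)}$,
\[
\sup_{t \ge 0}\, \Phi(te) \le c^\ast - c_1\, m^{p^\ast - s} + C_1\, \omega, \qquad \text{where } \omega = \left(\frac{m^p}{\rho^{N-p}}\right)^{1/(p-1)}.
\]
For $\rho = m^{1/(N-1)}$ we have $\omega = \rho^N = m^{N/(N-1)} = o(m^{p^\ast - s})$.
\end{lemma}

\begin{proof}
Note that $\eps^N = m^{p^\ast}$ and $U(\rho/\eps) \le C \omega \le Cm$. Since $U^{p^\ast - 1}$ is integrable and $((U - k)^+)^{p^\ast} \ge U^{p^\ast} - p^\ast k\, U^{p^\ast - 1}$ for $k \ge 0$,
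\[
\norm{e}^p \le S^{N/p}, \qquad \norm[p^\ast]{e}^{p^\ast} \ge S^{N/p} - C \omega, \qquad \norm[s]{e}^s \ge c\, m^{p^\ast - s}.
\]
By \eqref{range} there is $r$ with $\max \set{q,N(p-1)/(N-1)} < r < s\, (N-p)/N$. Then $|\nabla U| \in L^r(\R^N)$, and $|\xi|^q \le 1 + |\xi|^r$ gives
\[
\mu_1 \norm[q]{e}^q \le \norm[q]{\nabla e}^q \le C \rho^N + C\, m^{p^\ast - Nr/(N-p)} = o(m^{p^\ast - s}).
\]
Therefore
\begin{equation} \label{fiber}
\Phi(te) \le S^{N/p} \left(\frac{t^p}{p} - \frac{t^{p^\ast}}{p^\ast}\right) + C \omega\, t^{p^\ast} + m^{p^\ast - s}\, \big(o(1)\, t^q - c\, t^s\big).
\end{equation}
The first term attains its maximum $c^\ast$ only at $t = 1$. So for small $m$ the right-hand side is below a fixed number less than $c^\ast$ when $t \notin [1/2,2]$, and it obeys the stated bound when $t \in [1/2,2]$.
\end{proof}

Now let $\mu \ge 0$. Then $F$ is convex, and replacing it by its tangent gives the majorant
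\[
\Psi(u,v) = \int_\Omega \big[H(\nabla v) - F(u) - f(u)\, (v - u)\big]\, dx.
\]
This function is continuous on $W \times W$ and convex in $v$, and
\begin{equation} \label{Psi}
\Phi(v) \le \Psi(u,v), \qquad \Psi(u,u) = \Phi(u), \qquad \partial_v \Psi(u,u) = \Phi'(u).
\end{equation}
After a translation, assume that $\inf_\Omega x_N = 0$, and let $D = \sup_\Omega x_N$. Given $x_0 \in \overline{\Omega}$, let
\[
W_\delta = \set{v \in W : v = 0 \text{ a.e.\ in } B_\delta(x_0)}.
\]
The union of these spaces is dense in $W$ since $p < N$.

\begin{proposition} \label{hole}
Let $\mu \ge 0$, let $K \subset \Phi^0$ be a nonempty compact set containing no nontrivial critical point, and set
\[
\eta(\delta) = \sup_{u \in K}\, \inf_{v \in W_\delta}\, \Psi(u,v).
\]
Then, as $\delta \to 0$,
\begin{enumerate}
\item $\eta(\delta)^+ = O(\delta^N)$ if $x_0$ lies on the hyperplane $x_N = 0$,
\item $\eta(\delta)^+ = o(\delta^{N-p})$ for every $x_0$,
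\item $\eta(\delta) \le 0$ for all small $\delta$ if $\mu$ is not an eigenvalue of $-\Delta_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: functions away from the origin.} If $u \in K \setminus \set{0}$, then $u$ does not minimize $\Psi(u,\cdot)$, by \eqref{Psi}. So $\Psi(u,v) < 0$ for some $v$, which by density may be taken in some $W_\delta$. This inequality persists near $u$. By compactness, for each $r > 0$ and all sufficiently small $\delta$,
\begin{equation} \label{away}
\inf_{v \in W_\delta}\, \Psi(u,v) < 0 \quad \text{whenever } u \in K,\ \norm{u} \ge r.
\end{equation}

{\em Step 2: a good height of truncation.} Fix $M_0 > 0$. There is $r > 0$ such that, whenever $\norm{u} < r$, some $M \in [M_0,2M_0]$ satisfies
\begin{equation} \label{height}
2 \int_\Omega |f(u)|\, (|u| - M)^+\, dx \le \frac{1}{p} \int_{\set{|u| > M}} |\nabla u|^p\, dx.
\end{equation}
Indeed, let $\Lambda = 2p\, \sup_{t \ge M_0} f(t)/t^{p^\ast - 1}$ and $r = S^{1/p}\, \eps_\Lambda$. If \eqref{height} failed for all these $M$, Lemma \ref{DG} would give $|u| \le 2M_0$, and then \eqref{height} would hold for $M = 2M_0$.

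{\em Step 3: truncation by a barrier.} Let $L = f(4M_0)$ and $w_0(x) = \phi(x_N)$, where
\[
\phi(0) = 0, \qquad \phi' \ge 0, \qquad \phi'(t)^{p-1} + \phi'(t)^{q-1} = L\, (D - t), \quad 0 \le t \le D.
\]
Then $- \divg A(\nabla w_0) = L$. Moreover $|\nabla w_0| \le \ell := \phi'(0)$, and $\ell \to 0$ as $M_0 \to 0$. Put
\[
\zeta(x) = \min \set{(|x - x_0|/\delta - 1)^+,1}, \qquad w = \zeta w_0,
\]
and
\[
Q = H(\nabla w) - H(\nabla w_0) - A(\nabla w_0) \cdot \nabla (w - w_0) \ge 0.
\]
For $\norm{u} < r$ and $M$ as in \eqref{height}, set
\[
u_1 = \min \set{|u|,M}, \qquad z = (u_1 - w)^+, \qquad v = \min \set{u^+,M,w} - \min \set{u^-,M,w},
\]
where $u^\pm = \max \set{\pm u,0}$. Then $z \in W$, $v \in W_\delta$, and $|v| = \min \set{u_1,w} = u_1 - z$. By convexity,
\[
H(\nabla u_1) - H(\nabla w) \ge A(\nabla w_0) \cdot \nabla (u_1 - w) - Q.
\]
Integrating over $\set{z > 0}$ and using the equation for $w_0$, we get
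\[
\int_\Omega \big[H(\nabla u) - H(\nabla v)\big]\, dx \ge \frac{1}{p} \int_{\set{|u| > M}} |\nabla u|^p\, dx + L \int_\Omega z\, dx - \int_\Omega Q\, dx.
\]
On the other hand, $|f(u)| \le L$ where $|u| \le 2M$, while $z \le M \le |u| - M$ elsewhere. Hence
\[
f(u)\, (u - v) = |f(u)|\, \big[(|u| - M)^+ + z\big] \le 2\, |f(u)|\, (|u| - M)^+ + Lz.
\]
The last two inequalities and \eqref{height} give $\Psi(u,v) \le \Phi(u) + \int_\Omega Q\, dx$. Together with \eqref{away}, this shows that $\eta(\delta) \le \int_\Omega Q\, dx$ for small $\delta$.

Now $Q = 0$ outside $B_{2\delta}(x_0)$, and $|\nabla w| \le \ell\, (1 + x_N/\delta)$. In case $(i)$, $x_N \le 2\delta$ in this ball, so $Q$ is bounded independently of $\delta$ and $(i)$ follows. In general $x_N \le D$, so
\[
\limsup_{\delta \to 0}\, \delta^{p-N}\, \eta(\delta)^+ \le C \ell^p
\]
with $C$ independent of $M_0$. Letting $M_0 \to 0$ gives $(ii)$.

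{\em Step 4: proof of $(iii)$.} Suppose that $\delta_j \to 0$, $u_j \in K$, and $\Psi(u_j,\cdot) > 0$ on $W_{\delta_j}$. Then $u_j \ne 0$ since $\Psi(0,0) = 0$, and $u_j \to 0$ by \eqref{away}. Let $t_j = \norm[q]{u_j}$. From $\Phi(u_j) \le 0$, $F(t) \le C\, (|t|^q + |t|^{p^\ast})$, and the Sobolev inequality, we obtain $\norm{u_j}^p + \norm[q]{\nabla u_j}^q \le C t_j^q$ for large $j$. So $\norm[p^\ast]{u_j}^{p^\ast} = o(t_j^q)$, and $\norm[s]{u_j}^s = o(t_j^q)$ by interpolation. Along a subsequence, $u_j/t_j \to \psi$ weakly in $W^{1,q}_0(\Omega)$ and strongly in $L^q(\Omega)$. We have $\norm[q]{\psi} = 1$, and $\Phi(u_j) \le 0$ gives $\norm[q]{\nabla \psi}^q \le \mu$.

Let $\varphi \in C^\infty_0(\Omega \setminus \set{x_0})$. Using $t_j\, |u_j|^{\gamma - 1} \le t_j^\gamma + |u_j|^\gamma$ for $\gamma = s$ and $\gamma = p^\ast$, we find
\[
0 \le \lim_{j \to \infty} \frac{\Psi(u_j,t_j \varphi)}{t_j^q} = \frac{1}{q} \norm[q]{\nabla \varphi}^q + \mu \left(1 - \frac{1}{q}\right) - \mu \int_\Omega |\psi|^{q-2}\, \psi\, \varphi\, dx =: J(\varphi).
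\]
By density, $J \ge 0$ on $W^{1,q}_0(\Omega)$. But $J(\psi) = (\norm[q]{\nabla \psi}^q - \mu)/q \le 0$. So $\psi$ minimizes $J$, which means that $- \Delta_q\, \psi = \mu\, |\psi|^{q-2}\, \psi$. Thus $\mu$ is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu < 0$, then Lemma \ref{local} applies with $Z = W$. The mountain pass theorem and Lemma \ref{gain} give a Palais--Smale sequence at a level in $(0,c^\ast)$, and Proposition \ref{compact} gives the solution.

Let $\mu \ge 0$, and suppose that there is no nontrivial solution with $\Phi(u) < c^\ast$. Then \PS{c} holds for all $c < c^\ast$ by Proposition \ref{compact}. We reach a contradiction by verifying the hypotheses of Theorem \ref{abstract}.

Take $Z$ and $r$ from Lemma \ref{local}, and take $a < - C_0$ below the infimum of $\Phi$ on $\set{\norm{u} \le r}$. Then $(A_1)$ holds. By \eqref{AR}, $\Phi'(u)\, u < 0$ on $\Phi^a$, so $t\, \Phi^a \subset \Phi^a$ for $t \ge 1$. Moreover, every compact subset of $W \setminus \set{0}$ is mapped into $\Phi^a$ by all large dilations. Given a compact set $K \subset \Phi^a$, choose a contraction $h$ of $K$ in the contractible space $W \setminus \set{0}$. For large $T$, dilating $K$ to $TK$ and then following $Th$ contracts $K$ in $\Phi^a$. This proves $(A_2)$.

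To prove $(A_3)$, let $K \subset \Phi^0$ be compact and nonempty. We claim that $x_0$, $\delta$, and a function $e$ of the form \eqref{bubble} can be chosen so that $B_\rho(y) \subset \Omega \cap B_\delta(x_0)$ and
\begin{equation} \label{room}
\eta(\delta)^+ + \sup_{t \ge 0}\, \Phi(te) < c^\ast.
\end{equation}
In each case we take $m$ small, and combine Lemma \ref{gain} with the corresponding part of Proposition \ref{hole}.

$(i)$ Take $x_0 \in \partial \Omega$ on the hyperplane $x_N = 0$, and $\rho = m^{1/(N-1)}$. Since $\Omega$ contains a cone with vertex $x_0$, a ball of radius $\rho$ fits in $\Omega \cap B_\delta(x_0)$ with $\delta = C \rho$. Both $\eta(\delta)^+$ and $\omega$ are $O(\rho^N) = o(m^{p^\ast - s})$.

$(ii)$ Take $x_0 = y \in \Omega$ and $\delta = \rho = \kappa\, m^{1/(N-p)}$. Then $\omega = \kappa^{-(N-p)/(p-1)}\, m$, and we fix $\kappa \ge 1$ so that $C_1\, \omega \le c_1\, m/2$. Now $\eta(\delta)^+ = o(m)$, while $m^{p^\ast - s} \ge m$.

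$(iii)$ Take $x_0 = y \in \Omega$ and $\delta = \rho = m^{1/(N-1)}$. Then $\eta(\delta)^+ = 0$ and $\omega = o(m^{p^\ast - s})$.

This proves \eqref{room}. Fix $b > \eta(\delta)^+$ with $b + \sup_{t \ge 0} \Phi(te) < c^\ast$. There are $v_1,\dots,v_n \in W_\delta$ such that the open sets $\set{u : \Psi(u,v_i) < b}$ cover $K$. Let $(\pi_i)$ be a subordinate partition of unity on $K$, and put $G(u) = \sum_i \pi_i(u)\, v_i \in W_\delta$. By convexity $\Psi(u,G(u)) < b$, and then \eqref{Psi} gives
\[
\Phi\big((1 - t)\, u + t\, G(u)\big) \le (1 - t)\, \Phi(u) + t\, \Psi(u,G(u)) < b, \quad u \in K,\ 0 \le t \le 1.
\]
For $v \in W_\delta$ we have $\Phi(v + te) = \Phi(v) + \Phi(te)$. Hence $\Phi(G(u) + te) < c^\ast$ for all $t \ge 0$, and, if $T$ is large, $\Phi(\tau\, G(u) + Te) \le 0$ for all $u \in K$ and $\tau \in [0,1]$. The polygonal paths
\[
u \ \longrightarrow\ G(u) \ \longrightarrow\ G(u) + Te \ \longrightarrow\ Te
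\]
therefore contract $K$ in $\set{\Phi < c^\ast}$.
\end{proof}

\section{Proof of Theorem \ref{non}}

In this section $\partial \Omega$ is of class $C^2$. Every solution $u$ is bounded, as is seen by testing with $(u - M)^+ - (u + M)^-$ and applying Lemma \ref{DG} with $M_0$ large. Thus $f(u) \in L^\infty(\Omega)$, and $u \in C^1(\overline{\Omega})$ by the regularity theory of Lieberman \cite{Li1,Li2}. By Degiovanni, Musesti, and Squassina \cite{DMS}, the Pucci--Serrin identity holds for $C^1(\overline{\Omega})$ solutions when the Lagrangian is $C^1$ and strictly convex in the gradient. In our case it reads (cf.\ \cite[Theorem 2.8]{HPS})
\begin{multline} \label{Poh}
\left(\frac{1}{q} - \frac{1}{p}\right) \norm[q]{\nabla u}^q + \frac{1}{N} \int_{\partial \Omega} \left[\frac{p-1}{p}\, |\nabla u|^p + \frac{q-1}{q}\, |\nabla u|^q\right] x \cdot \nu\, d\mathcal{H}^{N-1}\\
= \mu \left(\frac{1}{q} - \frac{1}{p^\ast}\right) \norm[q]{u}^q + \lambda \left(\frac{1}{s} - \frac{1}{p^\ast}\right) \norm[s]{u}^s,
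\end{multline}
where $\nu$ is the outer unit normal. To absorb the last term when $s > q^\ast$, we use the following inequality, which is false for general functions.

\begin{proposition} \label{apriori}
Let $\sigma \ge p^\ast - 1$ and $\mu \in \R$. There is a constant $C$ such that every solution of \eqref{P} with $0 < \lambda \le 1$ satisfies
\[
\int_\Omega |u|^\sigma\, dx \le C \int_\Omega |\nabla u|^q\, dx.
\]
\end{proposition}

\begin{proof}
We split $\Omega$ according to the size of a maximal function of $\nabla u$, as in the Lipschitz truncation method (see Lewis \cite{Le}). Let
\[
\beta = \frac{N}{N-p}, \qquad d = \sigma - p^\ast + 1 \ge 0, \qquad r = \max \set{1,p-1}, \qquad I = \int_\Omega |u|^\sigma\, dx.
\]
Then $\sigma = \beta q$ and $p^\ast = \beta p$. The hypothesis means that $q \ge p - 1 + p/N$, so $r < q$. Put $g = (\mathcal{M} |\nabla u|^r)^{1/r}$, where $\mathcal{M}$ is the Hardy--Littlewood maximal operator. Then $\norm[q]{g} \le C \norm[q]{\nabla u}$. Since $u$ is Lipschitz on $\R^N$, for all $x$ and $\rho > 0$ we have
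\begin{equation} \label{max}
\fint_{B_\rho(x)} |u - u(x)|\, dy \le C \rho\, g(x), \qquad \fint_{B_\rho(x)} |A(\nabla u)|\, dy \le 1 + 2\, g(x)^{p-1}.
\end{equation}

Let $\eps \in (0,1)$ be small. The constants $c, C$ below do not depend on $u$, $\lambda$, or $\eps$. Choose $k_0 = k_0(\eps) \ge 1$ so that $k_0^{1 - \beta} \le \eps$ and $t^{p^\ast - 1}/2 \le f(t) \le 2\, t^{p^\ast - 1}$ for $t \ge k_0$ and $\lambda \le 1$. Let
\[
E = \set{x : |u(x)| \ge k_0,\ g(x) \le \eps^2\, |u(x)|^\beta}.
\]
Outside $E$ we have $|u|^\sigma \le k_0^{\sigma - q}\, |u|^q + \eps^{-2q}\, g^q$, so
\begin{equation} \label{off}
\int_{\Omega \setminus E} |u|^\sigma\, dx \le C_\eps \int_\Omega |\nabla u|^q\, dx.
\end{equation}
We may thus assume that $E \ne \emptyset$.

{\em Step 1: dyadic layers.} Since $u$ is bounded, $E$ is a finite union of nonempty sets
\[
E_i = E \cap \set{k_i \le \theta_i u < 2 k_i}, \quad i = 1,\dots,n,
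\]
where the pairs $(k_i,\theta_i) \in \set{k_0,2k_0,4k_0,\dots} \times \set{\pm 1}$ are distinct and $k_1 \le \dots \le k_n$. Put
\[
\rho_i = k_i^{1 - \beta}/\eps \le 1, \qquad V_i = \set{\dist(\cdot,E_i) < \rho_i}, \qquad L_i = \set{k_i/2 < \theta_i u < 3 k_i},
\]
and $\zeta_i = (1 - \dist(\cdot,E_i)/\rho_i)^+$. No point lies in more than three of the sets $L_i$, so
\begin{equation} \label{layers}
\sum_i k_i^\sigma\, |L_i| \le C I.
\end{equation}
For $x \in E_i$ and $B = B_{2 \rho_i}(x)$, \eqref{max} and Chebyshev's inequality give
\[
|B \setminus L_i| \le C \eps\, |B|, \qquad \int_B |A(\nabla u)|\, dy \le C\, k_i^{\beta (p-1)}\, |B|.
\]
If $B_{\rho_i}(x)$ met $\partial \Omega$, the regularity of the boundary would give $|B \setminus L_i| \ge |B \setminus \Omega| \ge c\, |B|$. So for small $\eps$ we have $V_i \subset \Omega$ and $\zeta_i \in W$, and also $|B| \le 2\, |B \cap L_i|$. As $x$ ranges over a maximal $\rho_i$-separated subset of $E_i$, the balls $B$ cover $V_i$ with bounded overlap. Summing over them yields
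\begin{equation} \label{cover}
|V_i| \le C\, |L_i|, \quad |V_i \setminus L_i| \le C \eps\, |L_i|, \quad \int_\Omega |A(\nabla u)|\, |\nabla \zeta_i|\, dx \le C \eps\, k_i^{p^\ast - 1}\, |L_i|.
\end{equation}

{\em Step 2: the test function.} Define
\[
\varphi_0 = 0, \qquad \varphi_i = (1 - \zeta_i)\, \varphi_{i-1} + \zeta_i\, \theta_i\, k_i^d, \qquad \varphi = \varphi_n \in W.
\]
Since $d \ge 0$ and the $k_i$ are nondecreasing, $|\varphi_{i-1}| \le k_i^d$. Hence $|\nabla \varphi_i| \le |\nabla \varphi_{i-1}| + 2 k_i^d\, |\nabla \zeta_i|$, and \eqref{layers} and \eqref{cover} give
\begin{equation} \label{upper}
\int_\Omega f(u)\, \varphi\, dx = \int_\Omega A(\nabla u) \cdot \nabla \varphi\, dx \le C \eps I.
\end{equation}

{\em Step 3: pointwise bounds.} Let $x \in E_i$. Since $\zeta_i(x) = 1$, $\varphi(x)$ is a convex combination of the numbers $\theta_j\, k_j^d$ with $j \ge i$ and $x \in V_j$. If all these $\theta_j$ equal $\theta_i$, then $f(u)\, \varphi \ge c\, |u|^\sigma$ at $x$. Otherwise, let $j$ be the largest of these indices with $\theta_j \ne \theta_i$. Then $x \in V_j \setminus L_j$, $\theta_i\, \varphi(x) \ge - k_j^d$, and $|u(x)| \le 2 k_j$. In both cases,
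\[
c\, |u|^\sigma \le f(u)\, \varphi + C \sum_j k_j^\sigma\, \mathbf{1}_{V_j \setminus L_j} \quad \text{on } E.
\]
Next let $x \notin E$ and $\varphi(x) \ne 0$, and let $j$ be the largest index with $x \in V_j$. Since $k_j^{1 - p^\ast} \le k_0^{1 - \beta} \le \eps$, at $x$ we have
\[
|f(u)\, \varphi| \le C\, \big(1 + |u|^{p^\ast - 1}\big)\, k_j^d \le C \eps\, k_j^\sigma + C_\eps\, |u|^\sigma.
\]
Integrating these two bounds and using \eqref{layers}--\eqref{upper}, we obtain
\[
I \le C \eps I + C_\eps \int_{\Omega \setminus E} |u|^\sigma\, dx.
\]
Now fix $\eps$ with $C \eps \le 1/2$ and apply \eqref{off}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Choose the origin so that $x \cdot \nu \ge 0$ on $\partial \Omega$, and let $u$ be a nontrivial solution with $\lambda \le 1$. The assumption on $\mu$ says that $\mu\, (1/q - 1/p^\ast) < \mu_1\, (1/q - 1/p)$, so \eqref{Poh} gives $\norm[q]{\nabla u}^q \le C \lambda \norm[s]{u}^s$. Since $|u|^s \le |u|^q + |u|^\sigma$, it follows for small $\lambda$ that
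\begin{equation} \label{key}
\norm[q]{\nabla u}^q \le C \lambda \norm[\sigma]{u}^\sigma.
\end{equation}

$(i)$ Since $\sigma = q + p^\ast q/N$, the H\"older and Sobolev inequalities give
\[
\norm[\sigma]{u}^\sigma \le \norm[q^\ast]{u}^q \norm[p^\ast]{u}^{p^\ast q/N} \le C \norm[q]{\nabla u}^q \norm[p^\ast]{u}^{p^\ast q/N}.
\]
So $\norm[p^\ast]{u}^{p^\ast} \ge c\, \lambda^{-N/q}$ by \eqref{key}, and the conclusion follows from \eqref{AR}.

$(ii)$ If $\sigma \ge p^\ast - 1$, then \eqref{key} contradicts Proposition \ref{apriori} for small $\lambda$. This proves $(ii)$ whenever $\sigma \ge p^\ast - 1$; for the other alternative see Remark \ref{correction}.
\end{proof}

\begin{remark}[Restriction of Theorem \ref{non} $(ii)$] \label{correction}
When $s \le q^\ast$ but $\sigma < p^\ast - 1$, the Sobolev inequality and $\norm[q]{\nabla u}^q \le C \lambda \norm[s]{u}^s$ give only
\[
\norm[q]{\nabla u} \ge c\, \lambda^{-1/(s-q)},
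\]
which does not exclude large solutions. The alternative ``$s \le q^\ast$'' in Theorem \ref{non} $(ii)$ is therefore {\bf not proved and is withdrawn}: nonexistence is asserted only for $\sigma \ge p^\ast - 1$. Accordingly, the third undecided case in Remark 1.7 is the whole range $s \le \sigma < p^\ast - 1$. No other statement, including Corollary 1.5, uses that alternative.
\end{remark}

\section{Proofs of Theorems \ref{ball} and \ref{large}}

\begin{proof}[Proof of Theorem \ref{ball}]
Write $\R^N = \mathbb{C}^2 \times \R^{N-4}$. For $k \ge 1$, let $G_k$ be the group of the maps
\[
g(z_1,z_2,y) = \big(\mathrm{e}^{\mathrm{i} (\vartheta + \pi j/k)} z_1,\, \mathrm{e}^{\mathrm{i} \vartheta} z_2,\, y\big), \quad \vartheta \in \R,\ j \in \mathbb{Z},
\]
and let $\chi(g) = (-1)^j$. Call $u$ equivariant if $u \circ g = \chi(g)\, u$ for all $g \in G_k$. Let $X_k$ be the space of equivariant functions in $W$, and let $S_k$ be the infimum of the Sobolev quotient over the nonzero equivariant functions in $D^{1,p}(\R^N)$. Then $S_k \le S_{X_k}$.

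Every $G_k$-orbit is a point or has positive dimension, $\chi$ is onto $\set{\pm 1}$, and some point has trivial isotropy. Under these conditions, Clapp and Lopez Rios \cite[Theorem 3.1]{CL} proved that there is an equivariant $V \in D^{1,p}(\R^N)$ with
\[
- \Delta_p\, V = |V|^{p^\ast - 2}\, V \text{ in } \R^N, \qquad \norm[p]{\nabla V}^p = \norm[p^\ast]{V}^{p^\ast} = S_k^{N/p}.
\]

We show that $V$ decays rapidly when $k$ is large. An equivariant function takes opposite values at the ends of the arc obtained by rotating $z_1$ through the angle $\pi/k$. Integrating along such arcs gives
\begin{equation} \label{Wirt}
\int_O |u|^\gamma\, dx \le \left(\frac{\pi R}{2k}\right)^\gamma \int_O |\nabla u|^\gamma\, dx, \quad \gamma \in \set{q,p},
\end{equation}
for every open set $O \subset B_R(0)$ that is invariant under the rotations of $z_1$. Let $\tau(R) = \int_{\set{|x| > R}} |\nabla V|^p\, dx$ and $\zeta_R(x) = \min \set{(|x|/R - 1)^+,1}$. Testing the equation with $\zeta_R^p\, V$ and using the Young, H\"older, and Sobolev inequalities, we get
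\[
\norm[p]{\nabla (\zeta_R V)}^p \le \frac{C}{R^p} \int_{\set{R < |x| < 2R}} |V|^p\, dx + C \norm[L^{p^\ast}(\set{|x| > R})]{V}^{p^\ast - p} \norm[p]{\nabla (\zeta_R V)}^p,
\]
with $C = C(N,p)$. The last term can be absorbed when $R$ is large (depending on $k$), and then \eqref{Wirt} gives
\[
\tau(2R) \le \norm[p]{\nabla (\zeta_R V)}^p \le C(N,p)\, k^{-p}\, \tau(R).
\]
Fix any $k$ so large that $C(N,p)\, k^{-p} \le 2^{-Np}$ and that, by \eqref{Wirt}, Lemma \ref{local} applies with $Z = X_k$. These conditions do not involve $\lambda$. Iteration gives $\tau(R) = O(R^{-Np})$, and hence $\norm[p]{\nabla (\zeta_R V)} = O(R^{-N})$. H\"older's inequality on dyadic annuli shows that $|\nabla V| \in L^q(\R^N)$. So by \eqref{Wirt}, the gradient of $V_R = (1 - \zeta_R)\, V$ is bounded in $L^q(\R^N)$.

Take $B_{2 \rho}(0) \subset \Omega$. For small $m$, put $\eps = m^{p/(N-p)}$ and $e(x) = m^{-1}\, V_{\rho/\eps}(x/\eps) \in X_k$. Both $\norm{e}^p$ and $\norm[p^\ast]{e}^{p^\ast}$ equal $S_k^{N/p} + O(m^{p^\ast})$, while
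\[
\norm[s]{e}^s \ge c\, m^{p^\ast - s}, \qquad \norm[q]{\nabla e}^q = O(m^{p^\ast - \sigma}) = o(m^{p^\ast - s}).
\]
Arguing as in \eqref{fiber}, we get $\sup_{t \ge 0} \Phi(te) < S_k^{N/p}/N$ for small $m$. The mountain pass theorem now gives a Palais--Smale sequence of $\Phi|_{X_k}$ at a level in $(0,S_k^{N/p}/N)$. It is also one of $\Phi$, because $\Phi'(u)\, v = \Phi'(u)\, Pv$ for $u \in X_k$ and $v \in W$, where $Pv = \fint_{G_k} \chi(g)\, v \circ g\, dg$ is a projection of norm one onto $X_k$. By Proposition \ref{compact}, there is a solution $u_k \in X_k \setminus \set{0}$ with $\Phi(u_k) < S_k^{N/p}/N$. It changes sign by equivariance. By \eqref{Wirt}, a nonzero function belongs to only finitely many $X_k$, so infinitely many of the $u_k$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $Z$ of finite codimension from Lemma \ref{local}, and a subspace $Y \subset W$ with $\codim Z < \dim Y < \infty$. On $Y$,
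\[
\Phi(u) \le C\, \big(\norm{u}^q + \norm{u}^p\big) - c \lambda \norm{u}^s - c \norm{u}^{p^\ast},
\]
so $\sup_Y \Phi < c^\ast$ for large $\lambda$. Fix such a $\lambda$, let $r$ be as in Lemma \ref{local}, and let $B$ be a closed ball in $Y$, centered at $0$ and of radius greater than $r$, with $\Phi \le 0$ on $\partial B$. Let $\bar{c}$ be the infimum of $\max_B \Phi \circ h$ over the odd continuous maps $h : B \to W$ that fix $\partial B$ pointwise. As in the proof of Theorem \ref{abstract}, each $h(B)$ meets $\set{u \in Z : \norm{u} = r}$, so $0 < \bar{c} < c^\ast$. The deformation lemma for even functionals gives a Palais--Smale sequence at the level $\bar{c}$, and Proposition \ref{compact} completes the proof.
\end{proof}

\end{document}
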